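\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Borg type theorem for two angular momenta]
{A global Borg type theorem for radial potentials and two angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radial Schr\"odinger operator in a ball has one Dirichlet spectrum for each angular momentum.
We prove that two of these spectra determine the potential, among all square integrable ones, whenever
they interlace. For angular momenta differing by one or two, this covers an open set of potentials
containing all nonincreasing ones, and every other potential is determined by the two spectra and
finitely many further numbers. The proof treats Bessel operators as bounded perturbations of Jacobi
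operators, for which the underlying wave problem can be solved exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu\ge 1/2$ and let $q$ be a real function in $L^2=L^2(0,1)$. Denote by
$\lambda_1^\nu(q)<\lambda_2^\nu(q)<\dots$ the eigenvalues of the perturbed Bessel operator
$$
\mathbb L^\nu+q=-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}+q(x)
$$
with form domain $H^1_0=H^1_0(0,1)$. For $\nu=\ell+d/2-1$ these are the Dirichlet eigenvalues of angular
momentum $\ell$ of $-\Delta+q(|\cdot|)$ in the unit ball of $\mathbb R^d$. One such sequence does not
determine $q$. Rundell and Sacks \cite{RS} conjectured in 2001 that two of them do.

Fix a second order $\mu>\nu$ and put $c=\mu^2-\nu^2$. Since $c/x^2>c$ in $(0,1)$, we always have
$\lambda_n^\nu(q)<\lambda_n^\mu(q)-c$. We say that the two spectra \emph{interlace} if also
\begin{equation}\label{int}
\lambda_n^\mu(q)-c\le\lambda_{n+1}^\nu(q)
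\end{equation}
for all $n\ge1$. Let $u_n^\nu$ be the $n$th eigenfunction, normalized by $x^{-\nu-1/2}u_n^\nu(x)\to1$ as
$x\to0$. Define the connection coefficients $\gamma_{mn}(q)$ by $u_n^\mu=\sum_m\gamma_{mn}(q)\,u_m^\nu$.
Call $q$ and $\tilde q$ \emph{$\nu$-isospectral} if $\lambda_n^\nu(q)=\lambda_n^\nu(\tilde q)$ for all $n$.

We prove the following global uniqueness theorem.

\begin{bigthm}\label{thm:main}
Let $1/2\le\nu<\mu\le\nu+2$, and let $q,\tilde q\in L^2$ be both $\nu$-isospectral and $\mu$-isospectral.
\begin{itemize}
\item[(a)] If the two spectra interlace, then $\tilde q=q$.
\item[(b)] In general, \eqref{int} fails for at most finitely many $n$. There is $N$, depending only on
$q,\nu,\mu$, such that $\gamma_{mn}(\tilde q)=\gamma_{mn}(q)$ for $m,n\le N$ implies $\tilde q=q$.
\end{itemize}
\end{bigthm}

No smallness or smoothness is required of either potential, and the hypothesis in (a) can be read off
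from the data. It holds for large natural classes. Let $\mathcal O$ be the set of $q\in L^2$ for which
\eqref{int} is strict for all $n$.

\begin{bigthm}\label{thm:class}
Let $1/2\le\nu<\mu\le\nu+2$. The set $\mathcal O$ is open in $L^2$. It contains
\begin{itemize}
\item[(a)] every $q\in L^2$ such that $q(x)-2\nu^2\log x$ is nonincreasing, in particular every
nonincreasing $q$;
\item[(b)] every convex nondecreasing $q\in C[0,1]$, provided that $\mu=\nu+1$ and $2\nu$ is an integer.
\end{itemize}
\end{bigthm}

For consecutive angular momenta in $\mathbb R^3$, the two spectra are coordinates on $\mathcal O$. Write
$\rho^\nu(q)=\big(\lambda_n^\nu(q)-\lambda_n^\nu(0)-\int_0^1q\big)_{n\ge1}$.

\begin{bigthm}\label{thm:diff}
Let $\nu=\ell+1/2$ with $\ell=0,1,2,\ldots$, and let $\mu=\nu+1$. Then
$\Sigma(q)=\big(\int_0^1q,\rho^\nu(q),\rho^\mu(q)\big)$ is a real analytic diffeomorphism of $\mathcal O$
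onto an open subset of $\mathbb R\times\ell^2\times\ell^2$. For each $q\in\mathcal O$ there are
$\varepsilon,C>0$ such that every point within $\varepsilon$ of $\Sigma(q)$ equals $\Sigma(\tilde q)$ for
exactly one $\tilde q\in L^2$, and $\|\tilde q-q\|_{L^2}\le C\|\Sigma(\tilde q)-\Sigma(q)\|$.
\end{bigthm}

Theorem \ref{thm:main} proves the conjecture of \cite{RS} for interlacing spectra. For all potentials
with $\mu\le\nu+2$ it proves it up to finitely many parameters. It is not the conjecture in full: part
(b) uses additional numbers, and for $\mu>\nu+2$ the inequality \eqref{int} fails for all large $n$, so
our method does not apply.

The model is Borg's theorem \cite{Bo}. There the two spectra come from two boundary conditions, that is,
from a rank one perturbation, and they interlace automatically. For one angular momentum and a sequence
of norming constants the inverse problem is well understood, see \cite{PT,GR,Ca,Se,KST}. For two angular
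momenta the earlier results that we know are local. Following work of Shubin Christ \cite{SC} on
$\ell=0,1$, Carlson and Shubin \cite{CS} showed that the isospectral set is locally finite dimensional
when the angular momenta differ by an odd number. Recently Gobin, Gr\'ebert, Helffer and Nicoleau
\cite{GGHN} proved uniqueness in a neighborhood of $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$. Their
global theorem needs infinitely many angular momenta. To our knowledge it was not known whether any
potential, even $q=0$, is singled out in all of $L^2$ by two such spectra.

Our starting point is an idea of Nowak and Roncal \cite{NR}. They observed that $\mathbb L^\nu$ differs
from a Jacobi operator by a bounded function, and used this to transfer heat kernel bounds from the Jacobi
to the Bessel setting. We transfer instead the solvability of a wave equation in a triangle. In the
Jacobi setting it reduces to an identity for polynomials, and the bounded difference, together with the
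potentials, is a compact perturbation. This yields Gelfand-Levitan kernels in an energy space. We then
compare the kernels of orders $\nu$ and $\mu$ by an inequality of Birman-Schwinger type, in which the
monotonicity of $c/x^2$ is decisive. Passing to the difference of two solutions, with the reciprocal of
the perturbation as a weight, is a device familiar from transmission eigenvalue problems, cf.\ \cite{PS}.

\section{Bessel and Jacobi settings}\label{sec:prel}

All potentials are real, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2$. We write
$X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if this holds both ways. Hardy's inequality
$\|u/x\|\le2\|u'\|$, valid when $u(0)=0$, is used freely.

Put $a=\nu+1/2\ge1$ and consider the Jacobi operator
$$
\mathbb J^\nu=-\frac{d^2}{dx^2}+V(x),\qquad V(x)=\frac{\pi^2a(a-1)}{4\sin^2(\pi x/2)}.
$$
The function $V$ is nonnegative and nonincreasing. The operator has the orthonormal basis of
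eigenfunctions
$$
\Phi_n(x)=\Phi_n^\nu(x)=C_n\Big(\sin\frac{\pi x}2\Big)^a\cos\frac{\pi x}2\;
P_{n-1}^{\nu,1/2}(\cos\pi x),\qquad n\ge1,
$$
with eigenvalues $k_n^2$, where $k_n=\pi(n+\nu/2-1/4)$. Its form domain is $H^1_0$. By
\cite[Theorem 3.1]{NR}, the self-adjoint operators $\mathbb L^\nu$ and $\mathbb J^\nu$ have the same domain
$\mathcal D$, and
$$
\mathbb L^\nu=\mathbb J^\nu+H^\nu,\qquad
H^\nu(x)=\Big(\frac14-\nu^2\Big)\Big[\frac{\pi^2}{4\sin^2(\pi x/2)}-\frac1{x^2}\Big].
$$
The function $H^\nu$ is bounded, and $\int_0^1H^\nu=1/4-\nu^2$.

The $\Phi_n$ are uniformly bounded \cite[Theorem 7.32.2]{Sz}. The explicit values of $C_n$ and
$P_{n-1}^{\nu,1/2}(-1)$ give $\Phi_n'(1)=-k_nb_n$ with $|b_n|\simeq1$. By variation of constants,
uniformly on each interval $[\delta,1]$ with $\delta>0$,
\begin{equation}\label{darb}
\Phi_n(x)=b_n\sin k_n(1-x)+O(1/n),\qquad \Phi_n'(x)=-k_nb_n\cos k_n(1-x)+O(1).
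\end{equation}
Hence every weak limit point of $\Phi_n^2$ in $L^2$ is a constant. As $\int\Phi_n^2=1$, we get
$\Phi_n^2\to1$ weakly.

The domain $\mathcal D$ embeds compactly in $C[0,1]$. So for $q\in L^2$ the operator $\mathbb L^\nu+q$ is
self-adjoint on $\mathcal D$ and has discrete simple spectrum. Let $\phi_n$ be its orthonormal
eigenfunctions. Then $x^{-a}\phi_n(x)$ has a finite nonzero limit at $0$ (see \cite[Section 2]{KST}), and
the derivative of $\lambda_n^\nu$ at $q$ in a direction $p$ is $\int p\,\phi_n^2$.

\begin{lem}\label{lem:asy}
On bounded subsets of $L^2$, the functions $q\mapsto\lambda_n^\nu(q)$ are Lipschitz uniformly in $n$. For
fixed $q$,
$$
\lambda_n^\nu(q)=k_n^2+\int_0^1q+\frac14-\nu^2+o(1),\qquad n\to\infty.
$$
\end{lem}

\begin{proof}
Put $v=q+H^\nu$. Let $\phi=\sum_j\alpha_j\Phi_j$ be a normalized eigenfunction with eigenvalue $\lambda$.
Then
$$
(\lambda-k_j^2)\alpha_j=\langle v\phi,\Phi_j\rangle=O(\|v\|).
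$$
If $k_l^2$ is closest to $\lambda$, then $|\lambda-k_j^2|\gtrsim|j-l|(j+l)$, and so
$\sum_{j\ne l}|\alpha_j|\lesssim\|v\|\,l^{-1}\log(l+1)$. Thus the eigenfunctions are uniformly bounded,
which gives the Lipschitz bound. Comparing with the potential $-H^\nu$, we get
$\lambda_n^\nu(q)=k_n^2+O(1)$. Hence $l=n$ for large $n$, and $\phi_n-\Phi_n\to0$ uniformly for a suitable
choice of signs. The displayed identity with $j=n$ now gives
$\lambda_n^\nu(q)-k_n^2=\int v\Phi_n^2+o(1)=\int v+o(1)$.
\end{proof}

In particular, for $\nu<\mu\le\nu+2$,
\begin{equation}\label{gap}
\liminf_{n\to\infty}\big(\lambda_{n+1}^\nu(q)-\lambda_n^\mu(q)+c\big)\ge2c>0.
\end{equation}

We now set up the wave problem in the triangle $\Omega=\{(x,y):0<x<y<1\}$. Let $\mathcal E^\nu$ be the
Hilbert space of symmetric functions
$$
F(x,y)=\sum_{n,m}F_{nm}\Phi_n(x)\Phi_m(y),\qquad
\|F\|_{\mathcal E}^2=\sum_{n,m}(1+|n-m|)^2(n+m)^2F_{nm}^2<\infty.
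$$
Define
$$
S_F(x)=F(x,x),\qquad \partial F=\lim_{y\to1}\frac{F(\cdot,y)}{y-1},\qquad
\square F=(\mathbb J^\nu_x-\mathbb J^\nu_y)F\big|_\Omega.
$$
For $q,\tilde q\in L^2$, with $v=q+H^\nu$ and $\tilde v=\tilde q+H^\nu$, put
$$
\square_{q,\tilde q}F=\square F+\big(v(x)-\tilde v(y)\big)F
=\big(\mathbb L^\nu_x+q(x)-\mathbb L^\nu_y-\tilde q(y)\big)F\quad\text{in }\Omega.
$$
We refer to $q=\tilde q=-H^\nu$, when $\square_{q,\tilde q}=\square$, as the Jacobi case.

\begin{lem}\label{lem:space}
The space $\mathcal E^\nu$ embeds compactly in $C([0,1]^2)$. Moreover, $S_F\in H^1_0$, the limit
$\partial F$ exists in $L^2$, and
$$
\|F_x\|+\|F_y\|+\|\square F\|+\|\partial F\|+\|S_F'\|\lesssim\|F\|_{\mathcal E}.
$$
With $e(y)=\int_0^y(F_x^2+F_y^2)\,dx$, we have for almost all $s\in(0,1)$
\begin{equation}\label{energy}
e(s)+\int_s^1(S_F')^2\le\|\partial F\|^2+2\int_s^1\!\!\int_0^y|F_y|\,|\square F|\,dx\,dy.
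\end{equation}
\end{lem}

\begin{proof}
The embedding is compact because $\sum(1+|n-m|)^{-2}(n+m)^{-2}<\infty$. The first three norms are bounded
using $\|u'\|^2\le\sum k_n^2\langle u,\Phi_n\rangle^2$ and $|k_n^2-k_m^2|\simeq|n-m|(n+m)$. By
\eqref{darb}, $|\Ph_m(y)|\lesssim m(1-y)$. The Cauchy-Schwarz inequality in $m$ then gives
$\|F(\cdot,y)\|\lesssim(1-y)\|F\|_{\mathcal E}$, and the claims about $\partial F$ follow by density of
finite sums.

For a finite sum $F$, let $E(y)=e(y)+\int_0^y(V(x)-V(y))F^2\,dx$. Then $E\ge e$, $E(1)=\|\partial F\|^2$,
and an integration by parts gives
$$
E'(y)=S_F'(y)^2+2\int_0^yF_y\,\square F\,dx-V'(y)\int_0^yF^2\,dx.
$$
Since $V'\le0$, this proves \eqref{energy}. Letting $s\to0$ we bound $\|S_F'\|$. The general case follows
by density.
\end{proof}

Let $\mathcal H$ consist of the continuous functions $G$ on $\overline\Omega$ with $G_x,G_y\in L^2(\Omega)$
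that vanish for $x=0$ and for $y=1$. On $\mathcal H$ define the symmetric form
$$
\mathfrak b^\nu(F,G)=\iint_\Omega\Big[F_xG_x-F_yG_y+
\Big(\big(\nu^2-\tfrac14\big)\big(x^{-2}-y^{-2}\big)+q(x)-\tilde q(y)\Big)FG\Big].
$$
If $F$ is a finite linear combination of the products $\Phi_n\otimes\Phi_m$, integration by parts gives
\begin{equation}\label{weak}
\iint_\Omega G\,\square_{q,\tilde q}F=\mathfrak b^\nu(F,G)-\int_0^1S_F'\,S_G\,dx,\qquad G\in\mathcal H.
\end{equation}
By continuity, \eqref{weak} extends to $F\in\mathcal E^\nu$ and to $F=\phi\otimes\psi$ with
$\phi,\psi\in\mathcal D$. If both $F$ and $G$ are of one of these kinds, then
\begin{equation}\label{green}
\iint_\Omega\big(G\,\square_{q,\tilde q}F-F\,\square_{q,\tilde q}G\big)=\omega(S_F,S_G),\qquad
\omega(S,R):=2\int_0^1SR'\,dx.
\end{equation}
The form $\omega$ is antisymmetric and nondegenerate on $H^1_0$.

\begin{lem}\label{lem:prod}
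Let $\phi,\psi\in\mathcal D$, and let $G$ be the symmetric function equal to $\phi(x)\psi(y)$ in $\Omega$.
Then $G\in\mathcal E^\nu$, $\partial G=\psi'(1)\phi$, and $\square G=g$, where
$g=\mathbb J^\nu\phi\otimes\psi-\phi\otimes\mathbb J^\nu\psi$.
\end{lem}

\begin{proof}
The function $X=\Phi_n\otimes\Phi_m-\Phi_m\otimes\Phi_n$ vanishes on the diagonal. So \eqref{green} gives
$\iint_\Omega gX=(k_n^2-k_m^2)G_{nm}$. Thus the numbers $(k_n^2-k_m^2)G_{nm}$ are the coefficients of the
antisymmetric extension of $g\in L^2(\Omega)$. Also $\sum k_n^2G_{nm}^2\lesssim\|G_x\|^2<\infty$. Hence
$G\in\mathcal E^\nu$ and $\square G=g$. The formula for $\partial G$ is immediate.
\end{proof}

\section{Transmutation kernels}\label{sec:ker}

Denote by $\mathcal N^\nu=\mathcal N^\nu(q,\tilde q)$ the kernel of $\square_{q,\tilde q}$ in
$\mathcal E^\nu$, and put $\mathcal S^\nu=\{S_F:F\in\mathcal N^\nu\}$. Objects associated with $\tilde q$
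carry a tilde. The aim of this section is the following description of $\mathcal S^\nu$.

\begin{thm}\label{thm:ker}
Let $\nu\ge1/2$, and let $q,\tilde q\in L^2$ be $\nu$-isospectral; the case $\tilde q=q$ is included.
A function $R\in H^1_0$ belongs to $\mathcal S^\nu$ if and only if $\int R'\phi_n\tilde\phi_n=0$ for all
$n$. In particular, there is $F\in\mathcal N^\nu$ with $2S_F'=\tilde q-q$. For this $F$, the operator
$$
Mf(y)=f(y)+\int_0^yF(x,y)f(x)\,dx
$$
maps $u_n^\nu$ to $\tilde u_n^\nu$ for every $n$.
\end{thm}

Operators like $M$ go back to Gelfand, Levitan and Marchenko, and the role of $\omega$ is modeled on
\cite{PT}. The proof rests on three lemmas.

\begin{lem}\label{lem:cauchy}
For any $q,\tilde q\in L^2$, the map $\mathcal CF=(\square_{q,\tilde q}F,\partial F)$ is an isomorphism of
$\mathcal E^\nu$ onto $L^2(\Omega)\times L^2$. It differs from the Jacobi case by a compact operator.
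\end{lem}

\begin{proof}
In the Jacobi case, identify $L^2(\Omega)$ with the antisymmetric functions on the square. Then
$\square F$ determines the coefficients $F_{nm}$ with $n\ne m$, and can be prescribed arbitrarily. The
same is then true of $\partial F$ and the $F_{nn}$, since $|\Phi_n'(1)|\simeq n$. So $\mathcal C$ is an
isomorphism.

The perturbation $F\mapsto(v(x)-\tilde v(y))F$ is compact by Lemma \ref{lem:space}, so it remains to prove
injectivity. Let $\mathcal CF=0$. By \eqref{energy}, $e$ is bounded. As $|F(x,y)|\le e(y)^{1/2}$ in
$\Omega$, \eqref{energy} also gives
$$
e(s)\le2\int_s^1\big(\|v\|+|\tilde v(y)|\big)e(y)\,dy.
$$
By Gronwall's lemma $e=0$, and hence $F=0$.
\end{proof}

The next lemma is where the exact solvability of the Jacobi operator is used. The symmetry in its proof
is akin to the reciprocity law for moments of the Jacobi unitary ensemble in \cite{CMOS}.

\begin{lem}\label{lem:jac}
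Let $\mathcal S_0$ and $\mathcal S_1$ be the spaces $\mathcal S^\nu$ and $\mathcal S^{\nu+1}$, each taken
in its Jacobi case. Then $\mathcal S_0+\mathcal S_1=H^1_0$.
\end{lem}

\begin{proof}
\emph{Step 1. Both spaces are closed.} The kernel of $\square$ consists of the sums
$F=\sum\alpha_n\Phi_n\otimes\Phi_n$, for which $\|F\|_{\mathcal E}^2\simeq\sum n^2\alpha_n^2$. By
\eqref{darb}, on $[1/4,1]$
$$
S_F'(x)=-\sum_n\alpha_nk_nb_n^2\sin\big(2k_n(1-x)\big)+O\Big(\sum_n|\alpha_n|\Big).
$$
Ingham's inequality \cite{In} says that exponentials whose real frequencies are at least $2\pi$ apart
form a Riesz sequence on any interval of length greater than $1$. Applying it to the frequencies
$\pm2k_n$ on $(-3/4,3/4)$, we get $\|F\|_{\mathcal E}\lesssim\|S_F'\|+\sum|\alpha_n|$. The last term is a
compact seminorm. So $F\mapsto S_F$ has closed range on the kernel of $\square$.

\emph{Step 2. A dense subspace.} Put $t=\sin^2(\pi x/2)$. Let $\mathcal P$ be the space of functions
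$S=t^a(1-t)P(t)$ with $P$ a polynomial. Any function in $C_c^\infty(0,1)$ has this form with
$P\in C^1[0,1]$, so $\mathcal P$ is dense in $H^1_0$. The functions $(\Phi_n^\nu)^2$ and
$(\Phi_n^{\nu+1})^2$ lie in $\mathcal P$, with $\deg P=2n-2$ and $\deg P=2n-1$, respectively. Thus every
$S\in\mathcal P$ is a sum $S_0+S_1$ of finite linear combinations of squares of the first and of the
second kind. By Step 1, it suffices to prove that
\begin{equation}\label{proj}
\|S_1'\|\lesssim\|S'\|.
\end{equation}

\emph{Step 3. A Mellin transform.} Put $r=\log\tan(\pi x/2)$, so that $e^{2r}=t/(1-t)$ and
$dr/dx=\pi\cosh r$. For $S\in\mathcal P$ and $-a<\operatorname{Re}z<1$, the beta integral gives
$$
\widehat S(z):=2\int_{\mathbb R}S\,e^{2zr}\,dr=\int_0^1t^{a-1+z}(1-t)^{-z}P(t)\,dt
=\Gamma(a+z)\Gamma(1-z)Q(z),
$$
where $Q$ is a polynomial of the same degree as $P$. We show in Step 4 that $Q$ is even when
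$S=(\Phi_n^\nu)^2$. Granting this for both $\nu$ and $\nu+1$, we have for general $S\in\mathcal P$ that
$Q=Q_0+(a+z)Q_1$, where $Q_0,Q_1$ are even and the two terms correspond to $S_0$ and $S_1$. Then
$Q(z)-Q(-z)=2zQ_1(z)$, that is,
$$
\widehat{S_1}(z)=\frac{a+z}{2z}\bigg[\widehat S(z)-
\frac{\Gamma(a+z)\Gamma(1-z)}{\Gamma(a-z)\Gamma(1+z)}\,\widehat S(-z)\bigg].
$$
By Stirling's formula, both coefficients are bounded on the lines $\operatorname{Re}z=\pm1/4$. By
Plancherel's theorem,
$$
\|S'\|^2=\pi\int_{\mathbb R}|\partial_rS|^2\cosh r\,dr\simeq
\sum_\pm\int_{\operatorname{Re}z=\pm1/4}|z\widehat S(z)|^2\,|dz|.
$$
This proves \eqref{proj}.

\emph{Step 4. Evenness.} Let $S=(\Phi_n^\nu)^2$. If $a=1$, then $S=2\sin^2\pi nx$ is even in $r$, and the
claim is clear. Let $a>1$. Put $\kappa=2n+a-1$ and $U=a(a-1)(1+e^{-2r})$. The third order equation
satisfied by the square of an eigenfunction reads
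$$
\partial_r(2\cosh r\,\partial_r)^2S=4(U-\kappa^2)\,\partial_rS+2(\partial_rU)S.
$$
Take the transform for $1-a<\operatorname{Re}z<0$, where all integrals converge. Under it $\partial_r$
becomes multiplication by $-2z$, and multiplication by $e^{\pm r}$ shifts $z$ by $\pm1/2$. We obtain
\begin{align*}
z(z+1)(2z+1)\widehat S(z+1)&+2z\big(2z^2+\kappa^2-a(a-1)\big)\widehat S(z)\\
&+(2z-1)(z-a)(z+a-1)\widehat S(z-1)=0.
\end{align*}
With $A(z)=(2z+1)(z+1)(z+a)$, this becomes
$$
A(z)Q(z+1)-A(-z)Q(z-1)=2z\big(2z^2+\kappa^2-a(a-1)\big)Q(z).
$$
Along with $Q(z)$, the polynomial $Q(-z)$ solves this equation, and hence so does the odd part of $Q$.
For a nonzero solution of degree $j$, the terms $4z^3Q(z)$ cancel, and the coefficient of $z^{j+1}$ gives
$\kappa^2=(j+a+1)^2$. So $j=2n-2$ is even, and the odd part vanishes.
\end{proof}

\begin{lem}\label{lem:index}
For any $q,\tilde q\in L^2$, the form $\omega$ vanishes on $\mathcal S^\nu\times\mathcal S^\nu$, and
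$$
\dim(\mathcal S^\nu\cap\mathcal S^{\nu+1})
=\operatorname{codim}_{H^1_0}(\mathcal S^\nu+\mathcal S^{\nu+1})<\infty.
$$
\end{lem}

\begin{proof}
The first claim follows from \eqref{green}. If $F\in\mathcal N^\nu$ and $S_F=0$, then \eqref{green} shows
that $F$ is orthogonal to the range of $\square_{q,\tilde q}$, which is $L^2(\Omega)$. So $F\mapsto S_F$ is
injective on $\mathcal N^\nu$.

Use $\mathcal C^{-1}(0,\cdot)$ to parametrize $\mathcal N^\nu$ and $\mathcal N^{\nu+1}$ by $L^2$. The map
$(F_0,F_1)\mapsto S_{F_0}+S_{F_1}$ then becomes an operator $T\colon L^2\times L^2\to H^1_0$. Its range is
$\mathcal S^\nu+\mathcal S^{\nu+1}$, and its kernel is isomorphic to
$\mathcal S^\nu\cap\mathcal S^{\nu+1}$. By Lemma \ref{lem:cauchy}, $T$ is a compact perturbation of the
operator $T_0$ built in the same way from the two Jacobi cases.

By Lemma \ref{lem:jac}, $T_0$ is onto. An element of $\mathcal S_0\cap\mathcal S_1$ is $\omega$-orthogonal
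to $\mathcal S_0+\mathcal S_1=H^1_0$, so it vanishes. Hence $T_0$ is invertible, and $T$ is a Fredholm
operator of index zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
By Lemma \ref{lem:prod}, the symmetric function $G_n$ equal to $\phi_n(x)\tilde\phi_n(y)$ in $\Omega$
belongs to $\mathcal N^\nu$. Since $\partial G_n$ is a nonzero multiple of $\phi_n$, Lemma
\ref{lem:cauchy} shows that the $G_n$ span a dense subspace of $\mathcal N^\nu$. So the stated condition
means that $R$ is $\omega$-orthogonal to $\mathcal S^\nu$. It is necessary by Lemma \ref{lem:index}.

For the converse, let $\mathcal Z=\mathcal S^\nu\cap\mathcal S^{\nu+1}$. This space is $\omega$-orthogonal
to $\mathcal S^\nu+\mathcal S^{\nu+1}$. By the dimension count of Lemma \ref{lem:index} and the
nondegeneracy of $\omega$, each of these two spaces is the full $\omega$-orthogonal complement of the
other. If $R$ is $\omega$-orthogonal to $\mathcal S^\nu$, it follows that $R=S_0+S_1$ with
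$S_0\in\mathcal S^\nu$ and $S_1\in\mathcal S^{\nu+1}$. Then $S_1$ is $\omega$-orthogonal to both spaces.
So $S_1\in\mathcal Z$ and $R\in\mathcal S^\nu$.

Next, put $p=\tilde q-q$ and write $\lambda_n=\lambda_n^\nu(q)$. Lemma \ref{lem:asy} gives $\int_0^1p=0$,
and the eigenvalue equations give
$\int p\,\phi_n\tilde\phi_m=(\lambda_m-\lambda_n)\langle\phi_n,\tilde\phi_m\rangle$. Therefore
$R(x)=\frac12\int_0^xp$ is of the form $S_F$ with $F\in\mathcal N^\nu$. Applying \eqref{green} with
$G=\phi_n\otimes\tilde\phi_m$, we get
$$
(\lambda_n-\lambda_m)\langle M\phi_n,\tilde\phi_m\rangle=0.
$$
Thus $Mu_n^\nu$ is a multiple of $\tilde u_n^\nu$. The multiple is $1$, because $F$ is bounded and hence
$Mu_n^\nu(y)-u_n^\nu(y)=O(y^{a+1})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:class} and \ref{thm:diff}}\label{sec:proof}

Put
$$
w(x)=c\,(x^{-2}-1),\qquad W(x,y)=w(x)-w(y).
$$
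The function $w$ is strictly decreasing and $w(1)=0$, so
\begin{equation}\label{mono}
0<W(x,y)<w(x)\quad\text{in }\Omega.
\end{equation}
As before, $\phi_n$ are the eigenfunctions of $\mathbb L^\nu+q$. Let $\psi_n$ be those of
$\mathbb L^\mu+q$. Let $\mathfrak a_m$ be the form of $\mathbb L^\nu+q-\lambda_m^\nu(q)$ on $H^1_0$. Adding
$\int wuf$ to $\mathfrak a_m(u,f)$ gives the form of $\mathbb L^\mu+q-c-\lambda_m^\nu(q)$. Call $m$
\emph{good} if $m=1$ or \eqref{int} holds for $n=m-1$.

\begin{lem}\label{lem:bs}
Let $m$ be good. Suppose that $u\in H^1_0$, $\int z^2/w<\infty$, and
$\mathfrak a_m(u,f)=-\langle z,f\rangle$ for all $f\in H^1_0$. Then $\langle z,u\rangle\le\int z^2/w$.
\end{lem}

\begin{proof}
Let $X_+\subset H^1_0$ consist of the functions orthogonal to $\phi_1,\dots,\phi_{m-1}$, and let $X_-$ be
spanned by $\psi_1,\dots,\psi_{m-1}$. We have $\mathfrak a_m(f,f)\ge0$ on $X_+$. Since $m$ is good,
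$\mathfrak a_m(f,f)\le-\int wf^2$ on $X_-$. So $X_+\cap X_-=\{0\}$, and counting dimensions gives
$H^1_0=X_+\oplus X_-$. Write $u=u_++u_-$ accordingly. Then
$$
2\langle z,u_-\rangle-\langle z,u\rangle=\mathfrak a_m(u,u_+-u_-)
=\mathfrak a_m(u_+,u_+)-\mathfrak a_m(u_-,u_-)\ge\int wu_-^2.
$$
It remains to use $2zu_--wu_-^2\le z^2/w$.
\end{proof}

\begin{lem}\label{lem:key}
Let $q,\tilde q$ be $\nu$-isospectral. Let $F_0\in\mathcal N^\nu(q,\tilde q)$ and
$F_1\in\mathcal N^\mu(q,\tilde q)$ satisfy $S_{F_0}=S_{F_1}=S$. Put $Y=F_1-F_0$ in $\Omega$ and $Y=0$ in
the rest of the square, and let
$$
y_m(x)=\int_0^1Y(x,y)\tilde\phi_m(y)\,dy.
$$
If $\mathfrak a_m(y_m,y_m)\ge0$ for every $m$ that is not good, then $S=0$.
\end{lem}

\begin{proof}
Since $Y$ vanishes on the diagonal, it belongs to $H^1_0$ of the square, and $y_m\in H^1_0$. We have
$\mathfrak b^\mu(F,G)=\mathfrak b^\nu(F,G)+\iint_\Omega WFG$. Subtracting the identities \eqref{weak} for
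$F_1$ and $F_0$, we get
\begin{equation}\label{Y}
\mathfrak b^\nu(Y,G)=-\iint_\Omega WF_1G,\qquad G\in\mathcal H.
\end{equation}
On the other hand, \eqref{weak} for $F_0$ with $G=Y$ gives $\mathfrak b^\nu(F_0,Y)=0$. Taking $G=F_0$ in
\eqref{Y}, we find that
\begin{equation}\label{orth}
\iint_\Omega WF_0F_1=0.
\end{equation}

Let $Z=WF_1$ in $\Omega$ and $Z=0$ elsewhere, and put $z_m(x)=\int_0^1Z(x,y)\tilde\phi_m(y)\,dy$. By
\eqref{mono} and Hardy's inequality, $w(x)^{-1/2}Z$ and $w(x)^{1/2}Y$ are square integrable. Take
$G=f\otimes\tilde\phi_m$ in \eqref{Y}, with $f\in H^1_0$. The equation for $\tilde\phi_m$, tested against
$Y(x,\cdot)$, and the equality $\lambda_m^\nu(\tilde q)=\lambda_m^\nu(q)$ yield
$$
\mathfrak a_m(y_m,f)=-\langle z_m,f\rangle.
$$
Therefore $\langle z_m,y_m\rangle\le\int z_m^2/w$ for all $m$. For good $m$ this is Lemma \ref{lem:bs}, and
for the other $m$ the left-hand side is nonpositive by assumption. Summing over $m$, and using
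\eqref{orth} and Parseval's identity in $y$, we obtain
$$
\iint_\Omega WF_1^2=\iint_\Omega ZY\le\iint_\Omega\frac{W}{w(x)}\,WF_1^2.
$$
In view of \eqref{mono}, this forces $F_1=0$, and so $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:ker}, applied with the orders $\nu$ and $\mu$, provides $F_0\in\mathcal N^\nu$ and
$F_1\in\mathcal N^\mu$ with $2S_{F_0}'=2S_{F_1}'=\tilde q-q$. If the spectra interlace, all $m$ are good,
and Lemma \ref{lem:key} gives (a).

In general, \eqref{gap} shows that only finitely many $m$ fail to be good. On $H^1_0$ we have
$\mathfrak a_m(f,f)\ge\frac12\|f'\|^2-C_m\|f\|^2$, while the form of $\mathbb L^\mu+q$ is at most
$C\|f'\|^2$. If $f$ is orthogonal to $\psi_1,\dots,\psi_N$, then
$C\|f'\|^2\ge\lambda_{N+1}^\mu(q)\|f\|^2$. So we can choose $N$, depending only on $q,\nu,\mu$, such that
every $m$ that is not good satisfies $m\le N$ and $\mathfrak a_m(f,f)\ge0$ for all such $f$.

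Let $M_0$ and $M_1$ be the operators associated with $F_0$ and $F_1$. Then
$M_1u_n^\mu=\tilde u_n^\mu$ and $M_0u_n^\mu=\sum_j\gamma_{jn}(q)\,\tilde u_j^\nu$. Hence
$$
\langle y_m,u_n^\mu\rangle=\big\langle(M_1-M_0)u_n^\mu,\tilde\phi_m\big\rangle
=\big(\gamma_{mn}(\tilde q)-\gamma_{mn}(q)\big)\langle\tilde u_m^\nu,\tilde\phi_m\rangle.
$$
Under the assumption in (b), this vanishes for $m,n\le N$. So Lemma \ref{lem:key} applies again, and
$\tilde q=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The set $\mathcal O$ is open by \eqref{gap} and the uniform Lipschitz bound of Lemma \ref{lem:asy}.

(a) Suppose that $\lambda_n^\mu(q)-c\ge\lambda_{n+1}^\nu(q)$ for some $n$. The left-hand side is continuous
in $\mu$, and equals $\lambda_n^\nu(q)$ for $\mu=\nu$. After decreasing $\mu$, we may thus assume that both
sides equal the same number $\lambda$. Let $\psi$ and $\phi$ be the corresponding eigenfunctions,
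normalized by $\psi'(1)=\phi'(1)=1$. Then $\int w\phi\psi=0$. The function $u=\psi-\phi$ is not zero, and
$u(1)=u'(1)=0$.

Consider the differential operator $L=\mathbb L^\nu+q+w/2-\lambda$. We have $Lu=-w(\phi+\psi)/2$. Put
$\sigma=(\mu+\nu)/2$ and $\delta=(\mu-\nu)/2\le1$, so that $c=4\sigma\delta$. Since $x^2w\le c$,
\begin{equation}\label{upper}
\|xLu\|^2\le\frac c4\int w(\phi+\psi)^2=\frac c4\int wu^2
=4\sigma^2\delta^2\big(\|u/x\|^2-\|u\|^2\big).
\end{equation}
Next, put $P=\|u'+u/(2x)\|$. Then $P^2=\|u'\|^2+\frac34\|u/x\|^2\ge\|u/x\|^2$. Integrating by parts,
$$
\langle Lu,xu'+u/2\rangle=P^2+(\sigma^2+\delta^2-1)\|u/x\|^2+\frac12\int q\,(xu^2)'.
$$
The boundary terms at $0$ vanish along a sequence, because $u'$ and $u/x$ are in $L^2$. By the assumption
on $q$, the last term is at least $\nu^2\int\log x\,(xu^2)'=-\nu^2\|u\|^2$. Consequently,
$$
\frac{\|xLu\|^2}{4\delta^2}+\delta^2P^2\ge\|xLu\|\,P\ge\delta^2P^2+\sigma^2\|u/x\|^2-\nu^2\|u\|^2.
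$$
Together with \eqref{upper} this gives $\sigma\le\nu$, a contradiction.

(b) We use the factorization argument of \cite{BGM,AB}. The function $x^{-a}\phi_1$, taken positive, is the
profile of the Dirichlet ground state of $-\Delta+q(|\cdot|)$ in the unit ball of $\mathbb R^{2a+1}$. By
\cite[Theorem 6.1]{BL}, the ground state for a convex potential in a convex domain is log-concave. So
$\tau=\phi_1'/\phi_1$ satisfies $-2\tau'\ge2a/x^2=c/x^2$. For $j\ge2$, the function
$$
\chi_j=\phi_j'-\tau\phi_j
=\frac{\lambda_1^\nu(q)-\lambda_j^\nu(q)}{\phi_1}\int_0^x\phi_1\phi_j
$$
is nonzero and solves the equation $(\mathbb L^\nu+q-2\tau')\chi_j=\lambda_j^\nu(q)\chi_j$. Moreover,
$\chi_j=O(x^{a+1}(1-x)^2)$ and $\chi_j'=O(x^a(1-x))$. Thus the $\chi_j$ are mutually orthogonal elements of
$H^1_0$. On the span of $\chi_2,\dots,\chi_{n+1}$, the form of $\mathbb L^\mu+q$ is at most
$\lambda_{n+1}^\nu(q)\|\cdot\|^2$. The min-max principle gives $\lambda_n^\mu(q)\le\lambda_{n+1}^\nu(q)$, so
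\eqref{int} is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
We use one known fact about a single integer angular momentum. The map
$q\mapsto(\int_0^1q,\rho^\nu(q))$ is real analytic from $L^2$ to $\mathbb R\times\ell^2$, and its
differential is onto at every point. Indeed, together with the norming constants it forms a real analytic
coordinate system on $L^2$; see \cite{PT} for $\ell=0$, \cite{GR} for $\ell=1$ and \cite{Se} in general.

Fix $q\in\mathcal O$ and take $\tilde q=q$ in the definitions of $\mathcal S^\nu$ and $\mathcal S^\mu$. All
$m$ are good, so $\mathcal S^\nu\cap\mathcal S^\mu=\{0\}$ by Lemma \ref{lem:key}. Lemma \ref{lem:index} then
gives $\mathcal S^\nu\oplus\mathcal S^\mu=H^1_0$. The differential of $\Sigma$ at $q$ sends the constant $1$
to $(1,0,0)$. For $R\in H^1_0$ it sends $R'$ to $(0,D_0R,D_1R)$, where
$$
D_0R=\Big(\int R'\phi_n^2\Big)_{n\ge1},\qquad D_1R=\Big(\int R'\psi_n^2\Big)_{n\ge1}.
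$$
Both $D_0$ and $D_1$ map $H^1_0$ onto $\ell^2$. By Theorem \ref{thm:ker}, their kernels are
$\mathcal S^\nu$ and $\mathcal S^\mu$. As these kernels are complementary, $(D_0,D_1)$ is bijective.

Hence $\Sigma$ is a local analytic diffeomorphism at every point of $\mathcal O$. By Theorem
\ref{thm:main}(a), a point of $\Sigma(\mathcal O)$ has only one preimage in $L^2$. All assertions follow.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:main}(a) used only that $w$ is strictly decreasing, that $w(1)=0$, and that
$h=w-c/x^2$ is bounded; here $c=0$ is allowed. For any such $w$, one takes
$F_1\in\mathcal N^\mu(q+h,\tilde q+h)$ and concludes that the spectra of $\mathbb L^\nu+q$ and
$\mathbb L^\nu+q+w$ determine $q$ whenever they interlace. This applies to geodesic balls of radius $R$ in
hyperbolic space, and in the sphere if $R\le\pi/2$, in dimensions $d\ge3$. There the radial operators are
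again bounded perturbations of Bessel operators, and $w$ is, up to an additive constant, a positive
multiple of $\sinh^{-2}(Rx)$ or $\sin^{-2}(Rx)$.
\end{rem}

\end{document}
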